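\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\usepackage[a4paper,width=140mm,height=220mm]{geometry}
\usepackage{titlesec}
\titleformat{\section}[hang]{\scshape\filcenter\large}{\thesection.}{1ex}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{example}[theorem]{Example}}
\newcommand{\proof}{\noindent{\em Proof\/}: }
\newcommand{\eop}{\mbox{}\hfill$\Box$\par\medskip}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Proj}{\mathsf{Proj}}
\newcommand{\Map}{\mathsf{Map}}
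\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\lpg}{_{\mathsf{lpg}}}
\newcommand{\si}{_{\mathsf{si}}}
\newcommand{\cc}{_{\mathsf{cc}}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bbA}{\mathbb{A}}
\DeclareMathOperator{\tr}{tr}

\title{On projective quantaloid-modules as ordered sheaves,\\
and on skew open paths over a locale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heymans and Stubbe identified the ordered sheaves on a small quantaloid $\Q$ with the locally principally generated $\Q$-modules. We extend their biequivalence to all projective $\Q$-modules: these are the ordered sheaves on the $\kappa\times\kappa$ matrices over $\Q$ as soon as $\kappa$ reaches a cardinal $\rho(\Q)$. We give a sharp bound on $\rho(\Q)$, show that every non-zero cardinal occurs, and determine $\rho(X)$ for every locale $X$. Projective $X$-modules correspond to certain locale morphisms into $X$, among which a single identity on traces picks out the skew local homeomorphisms. Finally we replace skew open sections by {\em skew open paths}. Over a first-countable paracompact Hausdorff space, paths cover every projective module if and only if the space is locally finite-dimensional.
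\end{abstract}

\section{Introduction}

\subsection*{Ordered sheaves and modules}

A {\em quantaloid} is a category enriched in the category $\Sup$ of complete lattices and join-preserving maps, and a {\em quantale} is a quantaloid with one object. A small quantaloid $\Q$ has a 2-category $\Ord(\Q)$ of ordered sheaves and a quantaloid $\Mod(\Q)$ of modules. The main theorem of [Heymans and Stubbe, 2009] locates the former inside the latter:
\begin{equation}\label{eq:HS}
\Ord(\Q)\simeq\Map(\Mod\lpg(\Q)).
\end{equation}
On the right stand the {\em locally principally generated} modules, with the left adjoint module morphisms between them. For a locale $X$ the same authors identify these modules with the {\em skew local homeomorphisms} into $X$, which are the locale morphisms covered by their skew open sections.

Every locally principally generated module is projective. The converse already fails over the two-element locale $\two$: here the projective modules are the completely distributive lattices, and \eqref{eq:HS} accounts only for the totally algebraic ones, so it misses the chain $[0,1]$. Furthermore, projectivity depends only on the category $\Mod(\Q)$, whereas local principal generation depends on $\Q$ itself. Our aim is to remove the hypothesis of local principal generation, first from \eqref{eq:HS} and then from its geometric form.

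\subsection*{Projective modules as ordered sheaves}

Let $\Proj(\Q)$ be the quantaloid of projective modules, and $\Mat_\kappa(\Q)$ that of matrices over $\Q$ of size at most $\kappa$. We attach a cardinal {\em rank} to each projective module, in such a way that rank one means locally principally generated. The ordered sheaves on $\Mat_\kappa(\Q)$ are then the modules of rank at most $\kappa$; this much follows formally from \eqref{eq:HS}. The point is that ranks are bounded. Calling their supremum the {\em Raney number} $\rho(\Q)$, we obtain in Theorem \ref{main} that, for every small quantaloid,
\begin{equation}\label{eq:main}
\Ord(\Mat_\kappa(\Q))\simeq\Map(\Proj(\Q))\quad\text{for all }\kappa\geq\rho(\Q).
\end{equation}
No other presentation of $\Mod(\Q)$ can give a larger class of modules, since ordered sheaves always give projective ones. Unlike $\Ord(\Q)$, the 2-category in \eqref{eq:main} is a complete Morita invariant of $\Q$ (Corollary \ref{morita}).

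We prove that $\rho(\Q)\leq\kappa$ whenever $\kappa$ is infinite and every arrow of $\Q$ is a join of $\kappa$-Lindel\"of arrows. Countable matrices therefore suffice for quantales of relations, of languages, of ideals and of distances. Kaplansky's [1958] theorem on projective modules over a ring suggests that they might always suffice. They do not: {\em every} cardinal $\kappa\geq1$ is the Raney number of a quantale, and our bound is attained at every infinite cardinal (Theorem \ref{values}). For a non-trivial locale we find the exact value. It is the least infinite $\kappa$ for which the locale satisfies a principle of dependent choice, with $\kappa$ choices allowed at each step (Theorem \ref{exact}). For instance, $\rho=\aleph_0$ for non-empty metrizable spaces, and $\rho=\aleph_1$ for $\mathbb{R}^{\omega_1}$.

\subsection*{Sections, traces and paths}

Every projective module $M$ on a locale $X$ comes from a locale morphism into $X$. Theorem \ref{trace} recognises the skew local homeomorphisms among these without mentioning sections: they are those for which
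$$\tr(\alpha)=\tr(\alpha\wedge1_M)\quad\text{for every endomorphism $\alpha$ of $M$}.$$
It also implies that, once projectivity is known, the property can be tested after any surjective change of base, and on fibres if $X$ is spatial.

A non-zero projective module may have no skew open sections except the empty one. For $X=\two$ a substitute is provided by the theorem of Raney [1953], in the form that every completely distributive lattice is a complete sublattice of a power of $[0,1]$ (see [Gierz {\it et al.}, 2003]). In the present language it says that every projective $\two$-module is covered by {\em skew open paths}. Theorem \ref{paths} shows that the validity of this statement over a space is governed by dimension. Over a first-countable paracompact Hausdorff space, {\em all projective modules are covered by skew open paths if and only if the space is locally finite-dimensional}. Thus Raney's theorem holds over every manifold and fails over the Hilbert cube.

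\subsection*{Earlier work}

Projective modules were described by idempotent matrices in [Rosebrugh and Wood, 1994] for lattices and in [Stubbe, 2007] for quantaloids. The closest relative of our bound is due to Ramzi [2024]: the dualizable modules over a presentably symmetric monoidal $\infty$-category form, with internal left adjoints, a presentable $\infty$-category. It is $\lambda$-compactly generated if $\lambda$ is uncountable and regular and the base is generated by $\lambda$-compact objects that include the unit and are closed under tensor product. For commutative quantales the existence of a bound is therefore to be credited to that work. Our argument is an elementary closing-off in the manner of Kaplansky, and needs neither commutativity nor any compatibility with composition. For stable $\infty$-categories over the sphere, Efimov [2024] gives an explicit generator which plays the role of $[0,1]$.

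Our choice principle is modelled on the dependent multiple choice of [Blass, 1979]. The trace criterion has a precursor in [Santocanale, 2019], where the absence of completely join-prime elements from a completely distributive lattice is expressed by an inequality between endomorphisms. To our knowledge the realisation of all Raney numbers, the formula for locales, the trace criterion and the dimension theorem are new.

\subsection*{Overview of contents}

Section \ref{prelim} collects the results that we quote. Section \ref{rank} introduces ranks and proves \eqref{eq:main}. Section \ref{examples} gives examples, including quantales with any prescribed finite Raney number. Section \ref{locales} treats locales; the necessity of the choice principle and of the dimension condition are both derived there from one module, built from a tree of covers. Morita invariance is the subject of an Addendum.

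\subsection*{Further work}

For an arbitrary quantaloid we have a sharp bound on $\rho(\Q)$, but no formula like the one for locales. We also do not characterise the locales over which paths suffice beyond the first-countable paracompact case.

\section{Preliminaries}\label{prelim}

We work in ZFC. Quantales are unital and $\Q$ is a small quantaloid. We write composition as juxtaposition, bottom elements as $0$, and the right adjoint of $\zeta$ as $\zeta^*$. The prefix $\Map$ selects the left adjoints in a quantaloid.

\subsection*{Modules and matrices}

A {\em $\Q$-module} is a $\Sup$-functor $\Q^{\mathsf{op}}\to\Sup$. A {\em typed set} is a set $I$ with an object $\mathsf{t}a$ of $\Q$ for each $a\in I$. The {\em free} module on $I$ is the direct sum $F_I=\bigoplus_{a\in I}\Q(-,\mathsf{t}a)$. A morphism $f\colon F_J\to F_I$ amounts to a matrix of arrows $f(a,j)\colon\mathsf{t}j\to\mathsf{t}a$. Joins are computed entrywise, and $(fg)(a,k)=\bigvee_jf(a,j)g(j,k)$.

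A module $M$ is projective if and only if it is a retract of a free module, if and only if $\Mod(\Q)(M,-)$ preserves small weighted colimits [Stubbe, 2007, Section 9]. If $\sigma\colon M\to F_I$ and $\pi\colon F_I\to M$ satisfy $\pi\sigma=1_M$, we say that the idempotent matrix $E=\sigma\pi$ {\em presents} $M$. We then identify $1_M$ with $E$, morphisms $F_J\to M$ with matrices $f=Ef$, and morphisms $M\to F_J$ with matrices $g=gE$.

Throughout, $D$ is the set of dyadic rationals in $(0,1)$. Over any quantale, let $L$ be the $D\times D$ matrix with $L(r,r')=1$ if $r<r'$ and $L(r,r')=0$ otherwise. It is idempotent, and presents the {\em interval module} $\II$. Over $\two$ this module is the chain $[0,1]$.

\subsection*{Covers and ordered sheaves}

A family of left adjoints $\zeta_i\colon P_i\to M$ in $\Mod(\Q)$ {\em covers} $M$ if $1_M=\bigvee_i\zeta_i\zeta_i^*$. We also say that $M$ is covered by the $P_i$. In that case $M$ is an adjoint retract of $\bigoplus_iP_i$ [Heymans and Stubbe, 2009, 4.5], so it is projective if all $P_i$ are. Covers compose: if moreover each $P_i$ is covered by $(\xi_{ij})_j$, then the $\zeta_i\xi_{ij}$ cover $M$.

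By definition $\Ord(\Q)=\Cat\cc(\Q\si)$ consists of the Cauchy complete categories enriched in the quantaloid $\Q\si$ obtained by splitting the idempotents of $\Q$. Outside the Addendum, all we need to know about it is the following.

\begin{theorem}[Heymans and Stubbe, 2009, 5.5 and 5.9]\label{HS}
A $\Q$-module is locally principally generated if and only if it is covered by retracts of representable modules. Such modules and the left adjoints between them form a 2-category biequivalent to $\Ord(\Q)$.
\end{theorem}

We shall combine this with a standard change of generators.

\begin{lemma}\label{generators}
Let $\G$ be a small full subquantaloid of $\Proj(\Q)$ such that every representable module is a retract of a direct sum of objects of $\G$. Then $M\mapsto\Mod(\Q)(-,M)$ is an equivalence $\Mod(\Q)\simeq\Mod(\G)$. Moreover, $\Ord(\G)$ is biequivalent to the full sub-2-category of $\Map(\Proj(\Q))$ on the modules covered by retracts of objects of $\G$.
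\end{lemma}
\proof
The objects of $\G$ are small-projective and form a strong generator of the cocomplete $\Sup$-category $\Mod(\Q)$, so the first claim is [Kelly, 1982, Theorem 5.26]. The equivalence takes the objects of $\G$ to the representable $\G$-modules, and it preserves and reflects retracts and covers. Now apply Theorem \ref{HS} to $\G$.
\eop

\subsection*{Traces}

Over a commutative quantale, let $\alpha$ be an endomorphism of a projective module $M$, with $\sigma,\pi$ as above. Its {\em trace} $\tr(\alpha)$ is the join of the diagonal entries of $\sigma\alpha\pi$; compare [Ponto and Shulman, 2014]. Commutativity gives $\tr(\alpha\beta)=\tr(\beta\alpha)$ for $\alpha\colon M\to N$ and $\beta\colon N\to M$, with any presentations of $M$ and $N$. In particular the trace is independent of the presentation. It preserves joins. If $\zeta\colon P\to M$ is a left adjoint between projective modules, then
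\begin{equation}\label{eq:trace}
\tr(1_P)\leq\tr(\zeta^*\zeta)=\tr(\zeta\zeta^*)\leq\tr(1_M).
\end{equation}
Observe that $\tr(1_{\II})=0$.

\section{The rank of a projective module}\label{rank}

Call a projective module {\em $\kappa$-generated} if it is a retract of some $F_J$ with $|J|\leq\kappa$.

\begin{definition}
The {\em rank} of a projective $\Q$-module $M$ is the least cardinal $\kappa\geq1$ such that $M$ is covered by $\kappa$-generated projective modules.
\end{definition}

The rank exists because $1_M$ covers $M$. By Theorem \ref{HS}, it equals one exactly when $M$ is locally principally generated. To estimate it, we use data which are easier to produce than left adjoints.

\begin{definition}
A {\em chart} of $M$, indexed by a typed set $J$, is a triple $(f,R,g)$ of morphisms $f\colon F_J\to M$, $R\colon F_J\to F_J$ and $g\colon M\to F_J$ with
$$fg\leq1_M,\qquad R\leq gf,\qquad R\leq RR.$$
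If $E$ presents $M$, the chart {\em reaches} an arrow $x\leq E(a,b)$ {\em at} $(a,b)$ when
$$E(a',a)\,x\,E(b,b')\leq(fRg)(a',b')\quad\text{for all }a',b'.$$
\end{definition}

\begin{lemma}\label{charts}
Let $M$ be presented by $E$.
\begin{enumerate}
\item For a chart $(f,R,g)$ the matrix $e=\bigvee_{n\geq1}R^n$ is idempotent. If $P$ is the module that it presents, there is a left adjoint $\zeta\colon P\to M$ with $fRg\leq\zeta\zeta^*\leq1_M$.
\item If $e$ presents $P$ and $\zeta\colon P\to M$ is a left adjoint, there is a chart $(f,e,g)$ with $feg=\zeta\zeta^*$.
\item $M$ has rank at most $\kappa$ if and only if $1_M=\bigvee fRg$, the join being over the charts with at most $\kappa$ indices.
\item Suppose that each $E(a,b)$ is a join of arrows reached at $(a,b)$ by members of a given family of charts. Then $1_M=\bigvee fRg$ over that family.
\end{enumerate}
\end{lemma}
\proof
(i) We have $ee=\bigvee_{n\geq2}R^n=e$ since $R\leq RR$. From $gfgf\leq gf$ and $R\leq gf$ we get $e\leq gf$. Split $e=\sigma\pi$ through $P$, and put $\zeta=f\sigma$ and $\zeta^*=\pi g$. Then $\zeta^*\zeta\geq\pi e\sigma=1_P$, and
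$$fRg\leq feg=\zeta\zeta^*\leq fgfg\leq1_M.$$
(ii) With $e=\sigma\pi$ as before, take $f=\zeta\pi$ and $g=\sigma\zeta^*$. Then $fg=feg=\zeta\zeta^*$ and $gf=\sigma\zeta^*\zeta\pi\geq e$.

Statement (iii) follows from (i) and (ii). In (iv) the join lies between $EEE$ and $E$.
\eop

An arrow $x$ of $\Q$ is {\em $\kappa$-Lindel\"of} if every inequality $x\leq\bigvee S$ in its hom-lattice remains true for some subset of $S$ with at most $\kappa$ elements.

\begin{proposition}\label{bound}
Let $\kappa$ be infinite, and suppose that every arrow of $\Q$ is a join of $\kappa$-Lindel\"of arrows. Then every projective $\Q$-module has rank at most $\kappa$. In particular it is an adjoint retract of a direct sum of $\kappa$-generated projective modules.
\end{proposition}
\proof
Let $E$ be an idempotent matrix on $I$. By an {\em edge} we mean a triple $(a,x,b)$ in which $x\leq E(a,b)$ is $\kappa$-Lindel\"of. For every edge,
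$$x\leq\bigvee_cE(a,c)E(c,b)=\bigvee\{yz\mid(a,y,c)\text{ and }(c,z,b)\text{ are edges}\}.$$
So we can choose at most $\kappa$ of these pairs of edges whose composites $yz$ have join above $x$. Call the chosen edges the successors of $(a,x,b)$.

Fix an edge $(a,x,b)$, and let $W$ be the least set that contains it and is closed under successors. Then $|W|\leq\kappa$, so the set $J\subseteq I$ of endpoints of members of $W$ has at most $\kappa$ elements. For $c,d\in J$ put
$$R(c,d)=\bigvee\{y\mid(c,y,d)\in W\}.$$
The choice of successors gives $R\leq RR$. Let $f$ and $g$ be the restrictions of $E$ to $I\times J$ and $J\times I$. Then $fg\leq EE=E$, and $gf$ is the restriction of $E$ to $J\times J$, which lies above $R$. Thus $(f,R,g)$ is a chart. It reaches $x$ at $(a,b)$ because $x\leq R(a,b)$. Parts (iv) and (iii) of Lemma \ref{charts} finish the proof.
\eop

The hypothesis holds for any infinite $\kappa$ that bounds the sizes of the hom-lattices. Hence the next definition makes sense for all $\Q$.

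\begin{definition}
The {\em Raney number} $\rho(\Q)$ is the supremum of the ranks of the projective $\Q$-modules.
\end{definition}

Let $\Mat_\kappa(\Q)$ be the full subquantaloid of $\Mod(\Q)$ on the modules $F_J$, where $J$ is a subset of $\kappa$ with any typing.

\begin{theorem}\label{main}
Let $\Q$ be a small quantaloid and $\kappa\geq1$. Then $\Ord(\Mat_\kappa(\Q))$ is biequivalent to the 2-category of projective $\Q$-modules of rank at most $\kappa$ and left adjoints. The resulting embedding
$$\Ord(\Mat_\kappa(\Q))\longrightarrow\Map(\Proj(\Q))$$
is a biequivalence if and only if $\kappa\geq\rho(\Q)$. This is the case whenever $\kappa$ is infinite and every arrow of $\Q$ is a join of $\kappa$-Lindel\"of arrows.
\end{theorem}
\proof
The retracts of the objects of $\Mat_\kappa(\Q)$ are the $\kappa$-generated projective modules. Apply Lemma \ref{generators} and Proposition \ref{bound}.
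\eop

For $\kappa=1$ the first assertion is \eqref{eq:HS}. If $\Q$ is a quantale, the same proof allows us to replace $\Mat_\kappa(\Q)$ by the quantale $\End(F_\kappa)$ of $\kappa\times\kappa$ matrices.

\section{Examples}\label{examples}

In the commutative case finite matrices are never enough.

\begin{proposition}\label{commutative}
A commutative quantale with $0\neq1$ has infinite Raney number.
\end{proposition}
\proof
Let $\zeta\colon P\to\II$ be a left adjoint, where $P$ is presented by an $n\times n$ matrix $e$ with $n$ finite. By \eqref{eq:trace} the diagonal of $e$ vanishes. Each entry of $e=e^n$ is a join of products $e(c_0,c_1)\cdots e(c_{n-1},c_n)$. In such a product some index $c$ is repeated, and the factors between its two occurrences have product below $e(c,c)=0$. Hence $P=0$. As $\II\neq0$, its rank is infinite.
\eop

\begin{example}[Continuous hom-lattices.]\label{continuous}
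Given $x\ll y$ in a continuous lattice, interpolate $x\ll x_1\ll x_2\ll\cdots\ll y$. Then $\bigvee_nx_n$ lies between $x$ and $y$, and it is $\aleph_0$-Lindel\"of because each $x_n$ is way below it. So $\rho(\Q)\leq\aleph_0$ whenever the hom-lattices of $\Q$ are continuous, however large they are. This covers the relations on a set, the subsets of a monoid, the two-sided ideals of a ring, the locally compact locales and all quantale structures on a complete chain. By Proposition \ref{commutative}, the non-trivial commutative ones have $\rho=\aleph_0$.
\end{example}

\begin{example}[Closed subspaces.]
The closed linear subspaces of a unital Banach algebra form a quantale. A vector in the closed span of a family of subspaces is in the closed span of countably many of them. So lines are $\aleph_0$-Lindel\"of, and $\rho\leq\aleph_0$.
\end{example}

\begin{example}[Relations on a countable set.]\label{relations}
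Since $\rho(\two)=\aleph_0$, the ordered sheaves on $\Rel(\NN,\NN)$ correspond to all completely distributive lattices. The terminal one is $\two$, and by \eqref{eq:trace} it has no morphism to the non-initial object $[0,1]$. This cannot happen among ordered sets. Thus $\Ord(\Rel(\NN,\NN))\not\simeq\Ord(\two)$, although the two quantales have equivalent categories of modules.
\end{example}

Without commutativity, every finite value occurs.

\begin{proposition}\label{finite}
For each integer $n\geq1$ there is a quantale $Q_n$ with $\rho(Q_n)=n$.
\end{proposition}
\proof
Write $n=\{0,\dots,n-1\}$. Let $X$ be the locale of the product space $n^{\NN}$ of colourings $z\colon\NN\to n$, and put $x_{i,k}=\{z\mid z(k)=i\}$. Define a matrix over $X$ on $n\times\NN$ by
$$\Gamma\big((i,k),(i',k')\big)=
\begin{cases}x_{i,k}\cap x_{i',k'}&\text{if $i<i'$ or $(i,k)=(i',k')$,}\\ \emptyset&\text{otherwise.}\end{cases}$$
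It is idempotent. Let $G$ be the $X$-module that it presents, and let $Q_n=\End(G)$.

The restriction of $\Gamma$ to the indices of colour $i$ is a diagonal matrix, which presents $G_i=\bigoplus_k{\downarrow}x_{i,k}$. The corresponding columns and rows of $\Gamma$ exhibit $G_i$ as a retract of $G$. For fixed $k$ the $x_{i,k}$ partition the space, so $F_{\NN}\cong\bigoplus_iG_i$ is a retract of $G^n$. By Lemma \ref{generators} we have $\Mod(Q_n)\simeq\Mod(X)$. Under this equivalence, rank at most $m$ over $Q_n$ means being covered by retracts of $G^m$. As $X$ is second countable, Proposition \ref{bound} shows that retracts of $F_{\NN}$ cover every projective $X$-module. Hence $\rho(Q_n)\leq n$.

For the reverse inequality let $1\leq m<n$, and let $P$ be a retract of $G^m$ admitting a left adjoint into the interval $X$-module $\II$. It suffices to prove that $P=0$. Now $P$ is presented by an idempotent matrix $e$ on $m\times n\times\NN$, which absorbs on both sides the block diagonal matrix with $m$ blocks $\Gamma$. By \eqref{eq:trace}, applied over $X$, the diagonal of $e$ is empty. For a colouring $z$, write $j\prec_zj'$ if $z\in e(j,j')$. This relation is irreflexive, transitive and interpolative. Absorption gives two more properties:
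\begin{itemize}
\item[(a)] an index $(l,i,k)$ takes part in $\prec_z$ only if $z(k)=i$;
\item[(b)] $(l,i',k')\prec_z(l,i,k)$ is impossible for $i<i'$, since it would imply $(l,i',k')\prec_z(l,i',k')$.
\end{itemize}

Suppose that $e\neq0$. For a non-empty open $U\subseteq e(j,j')$, let $K(U,j,j')$ be the set of pairs $(l,i)$ such that $j\prec_z(l,i,k)\prec_zj'$ for some $k$ and some $z\in U$. Choose $(U,j,j')$ so that this finite set $K$ is minimal. Assume that $K$ contains $(l,i)$ and $(l,i')$ with $i<i'$. Take $j''=(l,i',k')$ such that $U'=U\cap e(j,j'')\cap e(j'',j')$ is non-empty. Then $K(U',j'',j')$ is contained in $K$ by transitivity, and omits $(l,i)$ by (b). This contradicts minimality.

So $|K|\leq m<n$, and some colour $i_0$ does not occur in $K$. Choose $z\in U$ with $z(k)=i_0$ for all but finitely many $k$. By (a), only finitely many indices lie between $j$ and $j'$ for $\prec_z$. That is impossible for an irreflexive, transitive and interpolative relation.
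\eop

\section{Skew open sections and skew open paths}\label{locales}

\subsection*{Projective modules on a locale}

From now on $X$ is a locale, regarded as a quantale under $\wedge$. A locale morphism $\varphi\colon Y\to X$ makes $Y$ an $X$-module by $y\cdot x=y\wedge\varphi^*(x)$. A morphism $h$ in $\Loc/X$ is {\em skew open} if $h^*$ has a left adjoint $h_!$ in $\Mod(X)$. A {\em skew open section} of $\varphi$ is a skew open morphism $s\colon{\downarrow}x\to Y$ over $X$, and $\varphi$ is a {\em skew local homeomorphism} if the corresponding $s_!$ cover $Y$.

We quote two facts from [Heymans and Stubbe, 2009, Section 7]. The assignment $h\mapsto h_!$ embeds the 2-category of locales over $X$ and skew open morphisms fully in $\Map(\Mod(X))$. Under this embedding the skew local homeomorphisms correspond to the locally principally generated modules.

Borrowing a term from [Stubbe, 2007], we call $\varphi$ {\em totally continuous} if its module is projective.

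\begin{proposition}\label{geometric}
Every projective $X$-module is induced by a locale morphism into $X$. Hence the totally continuous morphisms into $X$, with the skew open morphisms between them, form a 2-category isomorphic to $\Map(\Proj(X))$.
\end{proposition}
\proof
Let $\sigma,\pi$ exhibit $M$ as a retract of $F_I=X^I$. Monotonicity and $\pi\sigma=1_M$ give $m\wedge m'=\pi(\sigma m\wedge\sigma m')$. Therefore
$$m\wedge\bigvee_im_i\cdot x_i=\pi\Big(\bigvee_i(\sigma m\wedge\sigma m_i)\cdot x_i\Big)=\bigvee_i(m\wedge m_i)\cdot x_i.$$
It follows that $M$ is a locale, that $\varphi^*(x)=\top\cdot x$ preserves joins and finite meets, and that $m\wedge\varphi^*(x)=m\cdot x$.
\eop

\subsection*{Recognising skew local homeomorphisms}

\begin{theorem}\label{trace}
For a locale morphism $\varphi$ into $X$, with module $M$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is a skew local homeomorphism;
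\item $M$ is projective, and $\tr(\alpha)=\tr(\alpha\wedge1_M)$ for all $\alpha\in\End(M)$, the meet being taken in $\End(M)$;
\item $M$ is projective, and some (equivalently, every) matrix $E$ presenting it satisfies
\begin{equation}\label{eq:reflexive}
E(a,b)=\bigvee_cE(a,c)\wedge E(c,c)\wedge E(c,b);
\end{equation}
\item $M$ is projective of finite rank.
\end{enumerate}
\end{theorem}
\proof
(i$\Rightarrow$ii) Let $\zeta\colon{\downarrow}x\to M$ be a left adjoint and put $\beta=\zeta\zeta^*\alpha\zeta\zeta^*$. Clearly $\beta\leq\alpha$. Every endomorphism of ${\downarrow}x$, in particular $\zeta^*\alpha\zeta$, lies below the identity, so $\beta\leq\zeta\zeta^*\leq1_M$. Since $\zeta\zeta^*$ is idempotent,
$$\tr(\zeta\zeta^*\alpha)=\tr(\beta)\leq\tr(\alpha\wedge1_M).$$
The join over all $\zeta$ gives $\tr(\alpha)\leq\tr(\alpha\wedge1_M)$, and the reverse inequality is trivial.

(ii$\Rightarrow$iii) Let $E$ be any presenting matrix and fix $a,b$. The matrix $\alpha(c,d)=E(c,b)\wedge E(a,d)$ is an endomorphism of $M$ with trace $E(a,b)$. The endomorphism $\alpha\wedge1_M$ is a matrix below both $\alpha$ and $E$, so its trace is below the right side of \eqref{eq:reflexive}. This proves one inequality, and $EEE=E$ gives the other.

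(iii$\Rightarrow$i) For each index $c$, the column $E(-,c)$, the element $E(c,c)$ and the row $E(c,-)$ form a chart with one index. By \eqref{eq:reflexive} and Lemma \ref{charts}(iii), $M$ has rank one.

Finally, (i) implies (iv). For the converse it is enough, as covers compose, to verify \eqref{eq:reflexive} for an idempotent $n\times n$ matrix with $n$ finite. Expand $E=E^{n+2}$. Every term has a repetition among its $n+1$ intermediate indices, and so lies below the right side of \eqref{eq:reflexive}.
\eop

\begin{corollary}
Let $\varphi\colon Y\to X$ be totally continuous, and let $h_k\colon X_k\to X$ be locale morphisms whose inverse images are jointly injective. Then $\varphi$ is a skew local homeomorphism if and only if its pullback along every $h_k$ is one. For spatial $X$, this holds if and only if every fibre of $\varphi$ has a totally algebraic lattice of opens.
\end{corollary}
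\proof
The pullback has module $Y\otimes_XX_k$ [Joyal and Tierney, 1984]. If $E$ presents $Y$, that module is presented by $h_k^*E$. The $h_k^*$ preserve and jointly reflect \eqref{eq:reflexive}. For the last statement take the points of $X$, and recall that the locally principally generated $\two$-modules are the totally algebraic lattices.
\eop

\subsection*{The Raney number of a locale}

Let $\Lambda^*$ denote the set of finite words over a set $\Lambda$, with $\varepsilon$ the empty word and $|t|$ the length of $t$. A family in $X$ is {\em disjoint} if members with distinct indices have meet $0$.

\begin{definition}
A {\em tree} in $X$ is a family $u=(u_t)_{t\in\Lambda^*}$, for some set $\Lambda$, such that $u_t=\bigvee_{\lambda\in\Lambda}u_{t\lambda}$ for all $t$. Its {\em root} is $u_\varepsilon$. A {\em subtree} of $u$ is a tree $v$ over the same $\Lambda$ with $v_t\leq u_t$ for all $t$. A tree $v$ is {\em $\kappa$-thin} if for each $n$ there are disjoint families $(v_t^i)_{|t|=n}$, one for each $i<\kappa$, with $v_t=\bigvee_iv_t^i$.
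\end{definition}

A tree describes a sequence of choices, each of which can be made locally once the previous ones are made. A disjoint family makes a single choice wherever it is defined. So a $\kappa$-thin subtree retains at most $\kappa$ options at each step, without running into a dead end.

\begin{theorem}\label{exact}
Let $X$ be a locale and $\kappa$ an infinite cardinal. Then $\rho(X)\leq\kappa$ if and only if the root of every tree in $X$ is the join of the roots of its $\kappa$-thin subtrees. If $X$ is non-trivial, $\rho(X)$ is the least infinite $\kappa$ with this property.
\end{theorem}

For the proof we encode a tree $u$ in a projective module. A {\em cell of level $n$} is an open interval $(k2^{-n},(k+1)2^{-n})$ with $0\leq k<2^n$. The {\em depth} of $k2^{-n}\in D$, for $k$ odd, is $n$. Thus $p\in D$ lies in a cell of level $n$ exactly when its depth exceeds $n$. For $p,q\in D$ let $m(p,q)$ be the largest level of a cell containing both.

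Let $I_u$ be the set of pairs $(p,s)$ consisting of a {\em position} $p\in D$ and a {\em label} $s\in\Lambda^*$ whose length is the depth of $p$. Put
$$E_u\big((p,s),(q,t)\big)=
\begin{cases}u_s\wedge u_t&\text{if $p<q$ and $s,t$ share their first $m(p,q)$ letters,}\\0&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{test}
The matrix $E_u$ is idempotent, and the join of its entries is $u_\varepsilon$.
\end{lemma}
\proof
If $p<q<r$, then $m(p,r)\leq\min(m(p,q),m(q,r))$ because cells are convex. This gives $E_uE_u\leq E_u$.

Conversely, let $a=(p,s)$ and $b=(r,s')$ satisfy $E_u(a,b)\neq0$. Let $h$ be the midpoint of the smallest cell containing $p$ and $r$, so that $p\leq h\leq r$. Suppose first that $p<h$. Choose $q\in D$ with $p<q<h$ and of greater depth than $p$. Then $m(q,r)=m(p,r)$. So for every $c=(q,t)\in I_u$ with $t$ extending $s$,
$$E_u(a,c)\wedge E_u(c,b)=u_t\wedge u_{s'}.$$
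The join over these $t$ is $u_s\wedge u_{s'}=E_u(a,b)$. If $p=h$, then $h<r$, and we argue in the same way with $h<q<r$ and extensions of $s'$.

The entries at positions $1/4$ and $1/2$ already have join $u_\varepsilon$.
\eop

Let $M_u$ be the module presented by $E_u$. For a cell $H$ of level $n$ and a word $t$ of length $n$, let $I(H,t)$ consist of the elements of $I_u$ whose position is in $H$ and whose label begins with $t$. By the definition of $E_u$,
\begin{equation}\label{eq:labels}
E_u(a,b)=0\quad\text{if }a\in I(H,t),\ b\in I(H,t')\text{ and }t\neq t'.
\end{equation}
Every chart of $M_u$ determines a subtree of $u$, as follows.

\begin{lemma}\label{subtree}
Let $(f,R,g)$ be a chart of $M_u$ indexed by $J$. For $i,j\in J$, a word $t$ and a cell $H$ of level $|t|$, put
$$v(H,t,i,j)=\bigvee_{a,b\in I(H,t)}f(a,i)\wedge R(i,j)\wedge g(j,b),\qquad v_t=\bigvee_{H,i,j}v(H,t,i,j).$$
\begin{enumerate}
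\item The family $v$ is a subtree of $u$, and its root is the join of the entries of $fRg$.
\item For fixed $n,i,j$, the family $\big(\bigvee_Hv(H,t,i,j)\big)_{|t|=n}$ is disjoint.
\item Suppose that $J=D$ and $R=x\wedge L$ for some $x\in X$. Then for each cell $H$ of level $n$, the family $\big(\bigvee_{i,j}v(H,t,i,j)\big)_{|t|=n}$ is disjoint.
\end{enumerate}
\end{lemma}
\proof
(i) The formula for the root holds because $I((0,1),\varepsilon)=I_u$. From $fRg\leq E_u$ we get $v_t\leq u_t$. Each $I(H',t\lambda)$ is contained in some $I(H,t)$, so $v_{t\lambda}\leq v_t$.

It remains to prove $v_t\leq\bigvee_\lambda v_{t\lambda}$. Take $c_0,c_5\in I(H,t)$ and $k_0,k_4\in J$. Since $R\leq R^4$ and $R\leq gf$, the element $f(c_0,k_0)\wedge R(k_0,k_4)\wedge g(k_4,c_5)$ is below the join of the elements
$$y=f(c_0,k_0)\wedge g(k_4,c_5)\wedge\bigwedge_{l=1}^4\Big(R(k_{l-1},k_l)\wedge g(k_{l-1},c_l)\wedge f(c_l,k_l)\Big),$$
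where $k_1,k_2,k_3$ range over $J$ and $c_1,\dots,c_4$ over $I_u$. For $0\leq l\leq4$ we have
$$y\leq f(c_l,k_l)\wedge g(k_l,c_{l+1})\leq E_u(c_l,c_{l+1}).$$
Suppose that $y\neq0$. Then the positions of $c_0,\dots,c_5$ increase strictly, so they all lie in $H$, and all $c_l$ belong to $I(H,t)$ by \eqref{eq:labels}. At most one of the six positions is the midpoint of $H$. Hence three consecutive elements $c_{l-1},c_l,c_{l+1}$ have their positions in the same open half $H'$ of $H$. By \eqref{eq:labels} they belong to one set $I(H',t\lambda)$. Consequently
$$y\leq f(c_{l-1},k_{l-1})\wedge R(k_{l-1},k_l)\wedge g(k_l,c_{l+1})\leq v_{t\lambda}.$$

(ii) Let $a,b\in I(H,t)$ and $a',b'\in I(H',t')$, with $t\neq t'$ of length $n$. The meet of the corresponding terms of $v(H,t,i,j)$ and $v(H',t',i,j)$ is below $E_u(a,b')\wedge E_u(a',b)$. If $H=H'$, this is $0$ by \eqref{eq:labels}. If not, one cell lies entirely to the left of the other, and one of the two entries vanishes because its positions are in the wrong order.

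(iii) Let $a,b\in I(H,t)$ and $a',b'\in I(H,t')$, with $t\neq t'$. Consider the corresponding terms of $v(H,t,i,j)$ and $v(H,t',i',j')$. We may assume that $i<j$ and $i'<j'$, as otherwise one of the terms is $0$. Then $i<j'$ or $i'<j$; by symmetry assume $i<j'$. Since $R(i,j')=x$, the meet of the two terms is below
$$f(a,i)\wedge R(i,j')\wedge g(j',b')\leq E_u(a,b'),$$
which is $0$ by \eqref{eq:labels}.
\eop

\noindent{\em Proof of Theorem \ref{exact}\/}:
Suppose that $\rho(X)\leq\kappa$, and let $u$ be a tree. By Lemma \ref{charts}, $E_u=\bigvee fRg$ over the charts of $M_u$ with at most $\kappa$ indices. Each of these gives a $\kappa$-thin subtree by Lemma \ref{subtree}(i) and (ii). The roots of these subtrees have join $u_\varepsilon$ by Lemma \ref{test}.

Conversely, assume the condition on trees. Let $E$ be an idempotent matrix on $I$, and fix $a,b\in I$. Take for $\Lambda$ the set of finite sequences in $I$. To certain words $t$, of length $n$ say, we assign a sequence $c^t=(c^t_0,\dots,c^t_{2^n})$ in $I$. We start with $c^\varepsilon=(a,b)$. If $c^t$ is defined and $\lambda$ has $2^{|t|}$ terms, then $c^{t\lambda}$ is obtained by inserting the $k$th term of $\lambda$ between $c^t_{k-1}$ and $c^t_k$, for each $k$. Put
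$$u_t=\bigwedge_kE(c^t_{k-1},c^t_k)$$
if $c^t$ is defined, and $u_t=0$ otherwise. By $E=EE$ and distributivity, $u$ is a tree with root $E(a,b)$. In view of Lemma \ref{charts}, it suffices to show that the root of any $\kappa$-thin subtree $v$ of $u$ is reached at $(a,b)$ by a chart with at most $\kappa$ indices.

Define a matrix on $I$ by
$$S(c,d)=\bigvee\{v_t\mid(c,d)=(c^t_{k-1},c^t_k)\text{ for some }k\}.$$
Then $S\leq E$ and $v_\varepsilon\leq S(a,b)$. Also $S\leq SS$, because $v_t=\bigvee_\lambda v_{t\lambda}$. Let $J$ be the set of triples $(n,i,k)$ with $n\in\NN$, $i<\kappa$ and $0\leq k\leq2^n$. Using families $v_t^i$ that witness thinness, define an $I\times J$ matrix
$$T\big(c,(n,i,k)\big)=\bigvee\{v_t^i\mid|t|=n,\ c^t_k=c\},$$
and let $T^\circ$ be its transpose. By disjointness $TT^\circ$ is diagonal. Its entry at $c$ is the join of those $v_t$ for which $c$ occurs in $c^t$. Hence
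$$TT^\circ\leq1\qquad\text{and}\qquad TT^\circ S=S=STT^\circ.$$
Now put $f=ET$, $g=T^\circ E$ and $R=T^\circ ST$. We find
$$fg\leq E,\qquad R\leq T^\circ ET=gf,\qquad RR=T^\circ SST\geq R,\qquad fRg=ESE.$$
So $(f,R,g)$ is a chart that reaches $v_\varepsilon$ at $(a,b)$, and $|J|=\kappa$.

The last sentence of the theorem follows from Proposition \ref{commutative}.
\eop

\begin{example}\label{metrizable}
In a metrizable space, every open cover of an open set has an open refinement which is a countable union of disjoint families [Stone, 1948]. Every tree $u$ is then $\aleph_0$-thin. Indeed, given families $u_t^i$ at level $n$, refine the cover $(u_t^i\wedge u_{t\lambda})_\lambda$ of each $u_t^i$ and group the members of each disjoint family according to a choice of $\lambda$. This gives countably many disjoint families at level $n+1$. So $\rho=\aleph_0$ for all non-empty metrizable spaces. The same argument applies to non-trivial complete Boolean algebras.
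\end{example}

\begin{lemma}\label{power}
Let $\mu$ be an infinite cardinal. Let $Z$ be a space with an open cover $(W_\lambda)_{\lambda\in\Lambda}$ that has no subcover of size at most $\mu$. If every disjoint family of non-empty open subsets of $Z^\omega$ has size at most $\mu$, then the locale of $Z^\omega$ has Raney number greater than $\mu$.
\end{lemma}
\proof
For $t=\lambda_1\cdots\lambda_n$ put $u_t=W_{\lambda_1}\times\cdots\times W_{\lambda_n}\times Z\times Z\times\cdots$. This is a tree with non-empty root. Suppose that it has a $\mu$-thin subtree $v$ with $v_\varepsilon\neq\emptyset$. For some $n$, the set $v_\varepsilon$ contains a non-empty basic open set that does not restrict the $n$th coordinate. At most $\mu$ of the sets $v_t$ with $|t|=n$ are non-empty, and they cover $v_\varepsilon$. Projecting to the $n$th coordinate, we see that at most $\mu$ of the $W_\lambda$ suffice to cover $Z$. This is a contradiction, and Theorem \ref{exact} applies.
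\eop

\begin{example}
The space $Z=\mathbb{R}^{\omega_1}$ is homeomorphic to $Z^\omega$. As a product of separable spaces it has no uncountable disjoint family of non-empty open sets. It is regular but not normal [Stone, 1948], hence not Lindel\"of. So its Raney number exceeds $\aleph_0$. It has a base of size $\aleph_1$, so by Proposition \ref{bound} the number is $\aleph_1$.
\end{example}

\begin{theorem}\label{values}
Every cardinal $\kappa\geq1$ is the Raney number of a quantale. If $\kappa$ is infinite, it is the Raney number of a locale all of whose elements are $\kappa$-Lindel\"of. Thus the bound in Theorem \ref{main} is optimal at every infinite cardinal.
\end{theorem}
\proof
The finite case is Proposition \ref{finite}. For infinite $\kappa$, let $Z$ be the set of non-empty subsets of $\kappa$, with the topology generated by the sets $W_\lambda=\{A\mid\lambda\in A\}$ for $\lambda<\kappa$. These sets cover $Z$, and the singletons show that none can be omitted. Every non-empty open subset of $Z^\omega$ contains the point $(\kappa,\kappa,\dots)$, so no two are disjoint. By Lemma \ref{power} and Proposition \ref{commutative}, the Raney number of $Z^\omega$ is at least $\kappa$. Since $Z^\omega$ has a base of size $\kappa$, all its open sets are $\kappa$-Lindel\"of, and Proposition \ref{bound} gives equality.
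\eop

\subsection*{Skew open paths}

Let $\mathbf{I}$ be the locale whose lattice of opens is the chain $[0,1]$. For $x\in X$, the projection ${\downarrow}x\times\mathbf{I}\to X$ induces the module ${\downarrow}x\otimes[0,1]$, which is presented by the matrix $x\wedge L$.

\begin{definition}
A {\em skew open path} of $\varphi\colon Y\to X$ is a skew open morphism $\gamma\colon{\downarrow}x\times\mathbf{I}\to Y$ over $X$, for some $x\in X$. We say that $\varphi$, or its module, is {\em covered by paths} if $1_Y=\bigvee_\gamma\gamma_!\gamma^*$, where $\gamma$ ranges over the skew open paths.
\end{definition}

A morphism covered by paths is totally continuous. By Lemma \ref{charts}, a projective module $M$ is covered by paths precisely when $1_M=\bigvee fRg$ over the charts in which $R$ has the form $x\wedge L$.

Below, $\dim$ denotes covering dimension. A space is {\em locally finite-dimensional} if each of its points has a closed neighbourhood of finite dimension. We use two classical facts about a paracompact Hausdorff space $V$ with $\dim V<d$.
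\begin{itemize}
\item[(A)] Every $F_\sigma$-subset of $V$ is again paracompact of dimension less than $d$ [Engelking, 1989, 5.1.28, 7.1.8 and 7.2.1].
\item[(B)] Every open cover of $V$ has an open refinement which is a union of $d$ disjoint families [Ostrand, 1971].
\end{itemize}

\begin{theorem}\label{paths}
Let $X$ be the locale of a paracompact Hausdorff space $Z$. If $Z$ is locally finite-dimensional, then every totally continuous morphism into $X$ is covered by paths. If $Z$ is first countable, the converse holds too.
\end{theorem}
\proof
{\it Sufficiency.} Let $E$ be an idempotent matrix on $I$. For $z\in Z$ write $c\prec_zc'$ if $z\in E(c,c')$; this relation is transitive and interpolative. Fix $a,b\in I$ and $z_0\in E(a,b)$. By Lemma \ref{charts}(iv), it is enough to find an open neighbourhood $U\subseteq E(a,b)$ of $z_0$ and a chart $(f,U\wedge L,g)$ that reaches $U$ at $(a,b)$.

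Choose a closed neighbourhood $B$ of $z_0$ and an integer $d>\dim B$, and put $N=2d$. Interpolate $a=c_0\prec_{z_0}c_1\prec_{z_0}\cdots\prec_{z_0}c_N=b$. Let $U$ be an open $F_\sigma$-neighbourhood of $z_0$ contained in $B$ and in every $E(c_{k-1},c_k)$.

For each word $w$ over $\{1,\dots,N\}$ we construct an open set $V_w\subseteq U$, paracompact of dimension less than $d$. We also construct locally constant maps $s_{w,k}\colon V_w\to I$ and continuous maps $\tau_{w,k}\colon V_w\to[0,1]$, for $0\leq k\leq N$, such that
\begin{equation}\label{eq:marks}
s_{w,k-1}(z)\prec_zs_{w,k}(z)\quad\text{and}\quad\tau_{w,k-1}(z)\leq\tau_{w,k}(z)\qquad(z\in V_w,\ 1\leq k\leq N).
\end{equation}
We begin with $V_\varepsilon=U$, $s_{\varepsilon,k}=c_k$, $\tau_{\varepsilon,0}=0$ and $\tau_{\varepsilon,N}=1$.

Suppose that $V_w$, all $s_{w,k}$, and $\tau_{w,0}\leq\tau_{w,N}$ are given. Since $E=E^N$, each point of $V_w$ has an open neighbourhood with the following property: all $s_{w,k}$ are constant on it, and each of the $N$ steps $s_{w,k-1}\prec_zs_{w,k}$ can be refined to $N$ steps, with intermediate elements that do not depend on $z$. Apply (B) to this cover, and let $O_1,\dots,O_d$ be the unions of the $d$ disjoint families. By disjointness, on each $O_l$ all the refinements can be chosen as locally constant maps. Let $\theta_1,\dots,\theta_d$ be a partition of unity on $V_w$ with $\theta_l=0$ outside $O_l$. For $1\leq k\leq N$ and $l=\lceil k/2\rceil$, put
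$$V_{wk}=\{z\in V_w\mid\theta_l(z)>0\},\qquad
\tau_{w,k}-\tau_{w,k-1}=\tfrac12\,\theta_l\cdot(\tau_{w,N}-\tau_{w,0}).$$
The second formula defines the intermediate $\tau_{w,k}$, consistently with the given $\tau_{w,N}$. By (A), $V_{wk}$ is paracompact of dimension less than $d$. On $V_{wk}\subseteq O_l$, let $s_{wk,0},\dots,s_{wk,N}$ be the chosen refinement of the step from $s_{w,k-1}$ to $s_{w,k}$, and put $\tau_{wk,0}=\tau_{w,k-1}$ and $\tau_{wk,N}=\tau_{w,k}$. This completes the recursion.

Fix $z\in U$. If $z\in V_w$, call $(s_{w,k}(z),\tau_{w,k}(z))$ the $k$th {\em mark} of $w$ at $z$. We arrange the marks at $z$ in finite lists $C_0,C_1,\dots$. The list $C_0$ consists of the marks of $\varepsilon$. To pass from $C_n$ to $C_{n+1}$, take each word $wk$ of length $n+1$ with $z\in V_{wk}$, and insert its $N-1$ inner marks between the $(k-1)$th and $k$th marks of $w$. These two are consecutive in $C_n$. By \eqref{eq:marks}, along each list the first coordinates increase for $\prec_z$ and the second coordinates increase weakly. Any two marks appear in a common list. Therefore:
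\begin{itemize}
\item[(a)] if $(s,\tau)$ and $(s',\tau')$ are marks at $z$ with $\tau<\tau'$, then $s\prec_zs'$.
\end{itemize}
A gap between consecutive marks that is left unrefined has $\tau$-length zero, since the relevant $\theta_l$ vanishes at $z$. A refined gap is cut into pieces of at most half its $\tau$-length. Therefore:
\begin{itemize}
\item[(b)] the second coordinates of the marks at $z$ are dense in $[0,1]$.
\end{itemize}

For $c\in I$ and $r\in D$ define
\begin{align*}
f(c,r)&=\{z\in U\mid c\prec_zs\text{ and }\tau<r\text{ for some mark $(s,\tau)$ at }z\},\\
g(r,c)&=\{z\in U\mid s\prec_zc\text{ and }r<\tau\text{ for some mark $(s,\tau)$ at }z\}.
\end{align*}
These sets are open, because the $s_{w,k}$ are locally constant and the $\tau_{w,k}$ are continuous on the open sets $V_w$. Transitivity and interpolation give $Ef=f$ and $gE=g$, and (a) gives $fg\leq E$. Let $r<r'$ and $z\in U$. By (b) there are marks $(s,\tau)$ and $(s',\tau')$ at $z$ with $r<\tau<\tau'<r'$. By (a) and interpolation, $s\prec_zc\prec_zs'$ for some $c$, so that $z\in g(r,c)\cap f(c,r')$. Thus $R=U\wedge L$ satisfies $R\leq gf$, and $(f,R,g)$ is a chart. Finally, $(a,0)$ and $(b,1)$ are marks at every $z\in U$, whence
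$$E(a',a)\cap U\cap E(b,b')\subseteq f(a',\tfrac14)\cap R(\tfrac14,\tfrac12)\cap g(\tfrac12,b').$$
So the chart reaches $U$ at $(a,b)$.

{\it Necessity.} Let $Z$ be first countable, and suppose that $z_0$ has no closed neighbourhood of finite dimension. Let $B_1,B_2,\dots$ be a base of closed neighbourhoods of $z_0$. Each $B_n$ has a finite relatively open cover such that no finite open refinement has every point in at most $2^n$ members. Adding $Z\setminus B_n$ to each member gives a finite open cover of $Z$. We list it as $(W^n_\lambda)_{\lambda\in\NN}$, padding with empty sets. Then
$$u_{\lambda_1\cdots\lambda_n}=W^1_{\lambda_1}\cap\cdots\cap W^n_{\lambda_n}$$
defines a tree with root $Z$.

Suppose that $M_u$ is covered by paths. By Lemma \ref{test} and Lemma \ref{subtree}(i), there is a chart $(f,x\wedge L,g)$ whose subtree $v$ has $z_0\in v_\varepsilon$. Choose $n$ with $B_n\subseteq v_\varepsilon$. Consider the open sets
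$$O(H,t)=\bigcup_{i,j}v(H,t,i,j)\subseteq u_t,$$
for cells $H$ of level $n$ and words $t$ of length $n$. They cover $v_\varepsilon$, they refine $(W^n_\lambda)_\lambda$, and only finitely many are non-empty. By Lemma \ref{subtree}(iii), a point lies in at most one of them for each of the $2^n$ cells $H$. Their intersections with $B_n$ contradict the choice of the $n$th cover. So $M_u$, which comes from a totally continuous morphism by Proposition \ref{geometric}, is not covered by paths.
\eop

\begin{corollary}
Let $X$ be the locale of a locally finite-dimensional paracompact Hausdorff space. The locale morphisms into $X$ that are covered by paths form, with the skew open morphisms between them, a 2-category isomorphic to $\Map(\Proj(X))$ and biequivalent to $\Ord(\End(\II))$.
\end{corollary}
\proof
The isomorphism follows from Theorem \ref{paths} and Proposition \ref{geometric}. The column and the row with all entries $\top$ exhibit $X$ as a retract of $\II$, and each $x\wedge L$ presents a retract of $\II$. So Lemma \ref{generators}, applied to the single object $\II$, gives the biequivalence.
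\eop

\begin{example}
Every neighbourhood in the Hilbert cube contains cubes of all finite dimensions. Over this space, therefore, some projective module is not covered by paths, although all projective modules are covered by countably generated ones (Example \ref{metrizable}).
\end{example}

\section{Addendum: Morita invariance}

Example \ref{relations} shows that $\Mod(\Q)$ does not determine $\Ord(\Q)$. In the other direction no information is lost. The proof adapts the familiar description of the algebras of a KZ-doctrine as injective objects (see [Escard\'o, 1998]). We use the notation and the basic facts on enriched categories recalled in [Heymans and Stubbe, 2009, Section 2].

\begin{proposition}\label{recover}
If $\Ord(\Q)$ and $\Ord(\Q')$ are biequivalent, then the quantaloids $\Mod(\Q)$ and $\Mod(\Q')$ are equivalent.
\end{proposition}
\proof
We work in $\Cat\cc(\Q\si)$ and identify isomorphic functors. The full subcategory on which two functors agree is Cauchy complete, because functors preserve Cauchy colimits. It is their equaliser, so all regular monomorphisms are fully faithful.

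For Cauchy complete $\bbA$, the Yoneda embedding $Y_{\bbA}\colon\bbA\to\PP\bbA$ is the equaliser of the functors $\PP(Y_{\bbA})$ and $Y_{\PP\bbA}$ from $\PP\bbA$ to $\PP\PP\bbA$. Indeed, these functors agree on representables. If they agree on $\phi$, evaluating both resulting presheaves at $\phi$ gives
$$[\phi,\bbA]\otimes\phi=[\phi,\phi]\geq1.$$
As $\phi\otimes[\phi,\bbA]\leq\bbA$ always holds, $\phi$ is then a left adjoint distributor, hence representable.

So if $\bbA$ is injective for regular monomorphisms, then $Y_{\bbA}$ has a left inverse and $\bbA$ is cocomplete. Conversely, a cocomplete category is Cauchy complete, and pointwise left Kan extension shows it to be injective for all fully faithful functors. Between cocomplete categories, the cocontinuous functors are the left adjoints. Thus the injective objects of $\Ord(\Q)$ and the left adjoints between them form the 2-category of cocomplete $\Q\si$-categories and cocontinuous functors. By [Stubbe, 2006] that 2-category is biequivalent to $\Mod(\Q\si)\simeq\Mod(\Q)$. This description is invariant under biequivalence.
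\eop

\begin{corollary}\label{morita}
Let $\Q$ and $\Q'$ be small quantaloids, and let $\kappa\geq\max(\rho(\Q),\rho(\Q'))$. Then
$$\Mod(\Q)\simeq\Mod(\Q')\quad\text{if and only if}\quad\Ord(\Mat_\kappa(\Q))\simeq\Ord(\Mat_\kappa(\Q')).$$
\end{corollary}
\proof
An equivalence of module quantaloids preserves projective objects and adjunctions, so Theorem \ref{main} gives one implication. The other follows from Proposition \ref{recover}, since $\Mod(\Mat_\kappa(\Q))\simeq\Mod(\Q)$ by Lemma \ref{generators}.
\eop

\section*{References}
\begingroup\small
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}
\item A. Blass (1979), Injectivity, projectivity, and the axiom of choice, {\em Trans. Amer. Math. Soc.} 255, 31--59.
\item A. I. Efimov (2024), K-theory and localizing invariants of large categories, arXiv:2405.12169.
\item R. Engelking (1989), {\em General Topology}, Heldermann, Berlin.
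\item M. H. Escard\'o (1998), Properly injective spaces and function spaces, {\em Topology Appl.} 89, 75--120.
\item G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove and D. S. Scott (2003), {\em Continuous Lattices and Domains}, Cambridge University Press.
\item H. Heymans and I. Stubbe (2009), On principally generated quantaloid-modules in general, and skew local homeomorphisms in particular, {\em Ann. Pure Appl. Logic} 161, 43--65; arXiv:0802.0097.
\item A. Joyal and M. Tierney (1984), An extension of the Galois theory of Grothendieck, {\em Mem. Amer. Math. Soc.} 51, no.~309.
\item I. Kaplansky (1958), Projective modules, {\em Ann. of Math.} 68, 372--377.
\item G. M. Kelly (1982), {\em Basic Concepts of Enriched Category Theory}, Cambridge University Press.
\item P. A. Ostrand (1971), Covering dimension in general spaces, {\em General Topology Appl.} 1, 209--221.
\item K. Ponto and M. Shulman (2014), Traces in symmetric monoidal categories, {\em Expo. Math.} 32, 248--273; arXiv:1107.6032.
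\item M. Ramzi (2024), Dualizable presentable $\infty$-categories, arXiv:2410.21537.
\item G. N. Raney (1953), A subdirect-union representation for completely distributive complete lattices, {\em Proc. Amer. Math. Soc.} 4, 518--522.
\item R. Rosebrugh and R. J. Wood (1994), Constructive complete distributivity IV, {\em Appl. Categ. Structures} 2, 119--144.
\item L. Santocanale (2019), The involutive quantaloid of completely distributive lattices, arXiv:1911.01085.
\item A. H. Stone (1948), Paracompactness and product spaces, {\em Bull. Amer. Math. Soc.} 54, 977--982.
\item I. Stubbe (2006), Categorical structures enriched in a quantaloid: tensored and cotensored categories, {\em Theory Appl. Categ.} 16, 283--306.
\item I. Stubbe (2007), Towards ``dynamic domains'': totally continuous cocomplete $\Q$-categories, {\em Theoret. Comput. Sci.} 373, 142--160; arXiv:math/0501489.
\end{list}
\endgroup

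\end{document}
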